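# The Sample Size of Confidence Intervals under Arbitrary Structured Sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the active set of a high-dimensional linear model belongs to a known family of sets. For every such family we determine, up to logarithmic factors, the sample size at which confidence intervals of length $n^{-1/2}$ for one coefficient become possible, under a Gaussian design with unknown covariance. The answer is a combinatorial covering cost. A second covering cost gives the sample size for any prescribed length when coverage is required given the design. There the lower bound allows unions of $\lceil\log n\rceil^2$ members of the family. One estimator attains both bounds and yields asymptotic $\chi^2$ regions. The main tool is a moment matching method for priors with dependent coordinates.

## 1 Introduction

Consider the linear model
$$Y=X\beta^0+\epsilon,\qquad \epsilon\sim\mathcal N(0,\sigma^2I_n),\quad 0<\sigma\le1,$$
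where $X$ has columns $X_1,\dots,X_p$ and $p$ may be much larger than $n$. We want a confidence interval for $\beta^0_1$. Often more is known about the other coefficients than their sparsity: the active ones may form groups, trees or regions of an image. The question is how much this knowledge is worth for inference.

A *structure* is any nonempty family $\mathcal S$ of subsets of $\{2,\dots,p\}$ that is closed under taking subsets. We assume that $\beta^0$ lies in
$$\mathcal B(\mathcal S):=\{\beta:\operatorname{supp}(\beta)\setminus\{1\}\in\mathcal S\}.$$
For a weakly decomposable norm, as in Stucky and van de Geer [2017], one may take the allowed sets of size at most $s$ and their subsets.

**Notation:** We put $\Lambda:=\log(np)$ and $K:=\lceil\log n\rceil$. The structure $\mathcal S^m$ consists of the unions of $m$ members of $\mathcal S$. The Euclidean norm of a vector or tensor is $\|\cdot\|$. The projection onto the span of $\{X_j:j\in A\}$ is $P_A$, and $g$ is a standard Gaussian vector independent of everything else.

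Fix $\alpha\in(0,1/8]$ and $M\ge2$. A *Gaussian design* has independent $\mathcal N(0,\Sigma)$ rows, independent of $\epsilon$, and the eigenvalues of $\Sigma$ lie in $[1/M,M]$. We write $\Theta:=\Sigma^{-1}$. Constants $c,C>0$ depend only on $\alpha$ and $M$, and $n\ge C$ throughout. For a fixed matrix $X$, let $L^*(X,\mathcal S)$ be the minimax expected length of intervals with coverage at least $1-\alpha$ for all $\beta^0\in\mathcal B(\mathcal S)$ and $\sigma\le1$.

Our results are expressed through two quantities.

**Definition 1 (Covering costs).** A *code* assigns a length $\ell(T)\in[1,\infty]$ to each nonempty *block* $T\subset\{2,\dots,p\}$, with $\sum_Te^{-\ell(T)}\le1$. For $\delta>0$ put
$$\kappa(\mathcal S):=\min_\ell\ \max_{S\in\mathcal S}\ \min_{S\subset\bigcup T_i}\ \sum_i\sqrt{|T_i|\,\ell(T_i)},$$
$$N_\delta(\mathcal S):=\min_\ell\ \max_{S\in\mathcal S}\ \min_{S\subset\bigcup T_i}\ \sum_i\Big(|T_i|+\frac{\sqrt{|T_i|\,\ell(T_i)}}{\delta}\Big).$$

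The blocks need not belong to $\mathcal S$. We call $\sum|T_i|$ the *size* of a cover and $\sum\sqrt{|T_i|\ell(T_i)}$ its *cost*. The size is at most the squared cost, and covers can be concatenated. Therefore
$$\kappa/\delta\le N_\delta\le\kappa/\delta+\kappa^2,\qquad N_\delta(\mathcal S^m)\le mN_\delta(\mathcal S).\tag{1}$$
Huang, Zhang and Metaxas [2011] use codes for structured estimation, where the relevant quantity is the sum $|S|+\ell(S)$.

De-sparsified estimators were introduced by Zhang and Zhang [2014], van de Geer et al. [2014] and Javanmard and Montanari [2014]. Structured versions are due to Mitra and Zhang [2016], Stucky and van de Geer [2017], Cai, Zhang and Zhou [2019] and Yi and Neykov [2021]. These papers give sufficient conditions on the sample size. For plain sparsity $s\le c\min(p^\gamma,n/\log p)$ with $\gamma<1/2$, Cai and Guo [2017] found the minimax length $n^{-1/2}+s\log p/n$, and Xie and Huang [2026] treat general linear functionals. For fixed designs, Donoho [1994] settled convex parameter sets. Cai and Low [2004] and Juditsky and Nemirovski [2018] treat unions of $m$ convex sets, with a general gap of order $\sqrt{\log m}$ between their bounds. For sparsity structures this gap can be a power of $n$.

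We show that, up to powers of $\Lambda$:

- For every structure, intervals of length $n^{-1/2}$ exist exactly when $n\ge\kappa(\mathcal S)^2$ (Corollary 3).
- Given the design, length $\delta$ takes $\delta^{-2}+N_\delta(\mathcal S)$ observations. This many suffice for $\mathcal S$ and for $\mathcal S^{K^2}$, and are necessary for $\mathcal S^{K^2}$ (Theorems 1 and 3).

Section 2 constructs the estimator. Sections 3 and 4 give lower bounds under two notions of coverage. Section 5 treats examples, and shows that the de-sparsified LASSO is optimal up to logarithms for each individual well-conditioned design.

## 2 A min–max estimator

Fix a code, and for each $S\in\mathcal S$ a cover of size at most $N$ and cost at most $k$. Let $U(S)$ be the union of its blocks, with $U(\emptyset)=\emptyset$. Put $\mathcal A:=\{U(S)\cup U(S'):S,S'\in\mathcal S\}$.

**Definition 2.** A *family of scores* consists of vectors $z_A\in\mathbb R^n$, $A\in\mathcal A$, depending only on $X$, such that $z_A^TX_1=1$ and $z_A^TX_j=0$ for $j\in A$. Its estimator and its width are
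$$\hat b:=\min_{S\in\mathcal S}\max_{S'\in\mathcal S}z_{U(S)\cup U(S')}^TY,\qquad W(z):=\mathbb E_g\max_{A\in\mathcal A}|(z_A-z_\emptyset)^Tg|.$$

Combining pairwise estimators in this way goes back to Cai and Low [2004] and Juditsky and Nemirovski [2018]. Here the scores are chosen jointly, so that their errors nearly coincide. We take them to minimize the convex function $\|z_\emptyset\|+W(z)$.

**Lemma 1.** *For any $X$, any family of scores and any $\beta^0\in\mathcal B(\mathcal S)$,*
$$\hat b-\beta^0_1=z_\emptyset^T\epsilon+\mathrm{rem},\qquad \mathbb E|\mathrm{rem}|\le\sigma W(z).$$
*Hence the interval $\hat b\pm(\|z_\emptyset\|+W(z))/\alpha$ has coverage at least $1-\alpha$.*

If no scores exist, we report the whole line. For Gaussian designs good scores do exist.

**Theorem 1.** *Let the design be Gaussian and $N+\sqrt\Lambda\,k\le cn$. Put $\Delta:=N/n+\sqrt{(\sqrt\Lambda\,k+\log n)/n}$. With probability at least $1-C/n$ there are scores with*
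$$\|z_\emptyset\|^2\le\frac{\Theta_{11}}n(1+C\Delta),\qquad W(z)\le C\Big(\frac{\Delta}{\sqrt n}+\frac{\sqrt\Lambda\,k}n\Big).$$
*In particular, if $\delta\le1$ and*
$$n\ge C\big(\delta^{-2}+\sqrt\Lambda\,N_\delta(\mathcal S)\big),$$
*then $L^*(X,\mathcal S)\le\delta$ with probability at least $1-C/n$.*

The proof uses only $\Sigma_{11}\le M$ and $\Theta_{11}\le M$. It needs neither a compatibility condition nor sparsity of $\Theta$.

For group regions, let $J\ni1$ have fixed size, let $\mathcal S$ be a structure on $J^c$, and assume $\operatorname{supp}(\beta^0)\setminus J\in\mathcal S$. For $j\in J$, let $\mathcal S_j$ consist of the sets $S\cup I$ with $S\in\mathcal S$ and $I\subset J\setminus\{j\}$. Construct $\hat b_j$ with $j$ in the role of $1$, using covers that attain $\kappa(\mathcal S_j)$ and scores that minimize $\|z_\emptyset\|+w_nW(z)$. Let $Z$ have the resulting vectors $z_\emptyset$ as columns, and put
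$$\hat\sigma^2:=\min_{S\in\mathcal S_1}\|(I-P_{U(S)\cup\{1\}})Y\|^2/n.$$

**Corollary 1.** *Let the design be Gaussian, let $\sqrt\Lambda\,(1+\kappa(\mathcal S))=o(\sqrt n)$, and let $w_n\to\infty$ slowly enough. Then $n(Z^TZ)_{jj}\le\Theta_{jj}+o_P(1)$ and, uniformly in $\beta^0$,*
$$(\hat b_J-\beta^0_J)^T(Z^TZ)^{-1}(\hat b_J-\beta^0_J)/\hat\sigma^2\ \xrightarrow{d}\ \chi^2_{|J|}.$$

## 3 First framework: coverage given the design

To bound $L^*$ from below we need two priors that differ in $\beta_1$ and give nearly the same law of $Y$. Moment matching, as in Lepski, Nemirovski and Spokoiny [1999], achieves this for independent coordinates. Under a general structure the coordinates are strongly dependent. The following property will replace independence.

**Definition 3.** A finitely supported random vector $\mu$ is a *Poincaré vector* if
$$\operatorname{Var}f(\mu+g)\le2\,\mathbb E\|\nabla f(\mu+g)\|^2$$
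for all smooth $f$ of polynomial growth.

**Theorem 2.** *Let $X$ be any matrix. Let $\beta$ be a finitely supported random element of $\mathcal B(\mathcal S)$ with $\beta_1=\theta>0$. If $X\beta$ is a Poincaré vector and $\|\mathbb EX\beta\|\le1$, then*
$$L^*(X,\mathcal S^K)\ge c\,\theta/K^{3/2}.$$

The two priors are weighted sums of $K$ independent copies of $\beta$. Their weights have different sums but equal power sums of orders $2,\dots,K$. We compare them by iterating the Poincaré inequality, a device that Fathi [2018] uses for Gaussian approximation.

The Poincaré property is hard to verify for a given prior, but it can be produced by reweighting.

**Lemma 2.** *Let $\pi$ be a distribution on a finite set, and let $\mu$ map this set into a Euclidean space. Suppose that $\log\mathbb E\exp(16\langle\mu,\mu'\rangle)\le h$ for two independent draws from $\pi$. Then there is $\nu\ll\pi$ under which $\mu$ is a Poincaré vector and $\|\mathbb E_\nu\mu\|^2\le h/4+1$.*

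The proof uses the link between entropy and maximal correlation studied by Ahlswede and Gács [1976] and Anantharam et al. [2013]. It remains to find a prior with small overlaps. A structure that has no cheap cover always carries one.

**Lemma 3.** *Let $N,\delta>0$ and $k:=\delta N$, and suppose $N_\delta(\mathcal S)>\Lambda N$. Then there are an integer $d$ with $d\,(1/N+2\sqrt\Lambda/k)>1$ and a distribution $\pi$ on the $d$-element members of $\mathcal S$ such that, for independent $S,S'\sim\pi$,*
$$\log\mathbb E\exp\Big(\frac{x|S\cap S'|}{d^2}\Big)\le\frac{6x}N+\frac{22\Lambda^2x}{k^2}\qquad\text{for }0\le x\le\frac{k^2}{22\Lambda^2}.$$

Such overlap moments give lower bounds in detection problems; see Addario-Berry et al. [2010] and Abdalla, Paouris and Vershynin [2026]. The alternative between a cheap cover and a spread distribution is modelled on the theory of thresholds (Talagrand [2010], Frankston et al. [2021]), with a different cost. Together these results give the converse of Theorem 1.

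**Theorem 3.** *Let $\mathcal S$ be any structure and let the design be Gaussian. If*
$$n\le c\big(\delta^{-2}+\Lambda^{-5}N_\delta(\mathcal S)\big),$$
*then $L^*(X,\mathcal S^{K^2})\ge\delta$ with probability at least $1-C/\sqrt n$.*

The enlargement of $\mathcal S$ disappears when the active set is a union of $s\ge K^2$ patterns from an arbitrary dictionary, for instance of overlapping groups.

**Corollary 2.** *Let $\mathcal S=\mathcal G^s$ for any structure $\mathcal G$ and $s\ge K^2$. Let $\delta\le1$ and let the design be Gaussian. With probability at least $1-C/\sqrt n$,*
$$L^*(X,\mathcal S)\le\delta\quad\text{if } n\ge C\big(\delta^{-2}+\Lambda^{1/2}N_\delta(\mathcal S)\big),$$
$$L^*(X,\mathcal S)\ge\delta\quad\text{if } n\le c\big(\delta^{-2}+\Lambda^{-7}N_\delta(\mathcal S)\big).$$

## 4 Second framework: coverage on average over the design

Following Cai and Guo [2017], we now require coverage only under the joint law of $(X,Y)$. It must hold for all Gaussian designs, all $\beta^0\in\mathcal B(\mathcal S)$ and all $\sigma\le1$. The interval of Lemma 1 meets this weaker requirement. The lower bound extends the construction of Cai and Guo by means of Lemma 3, and it needs no enlargement of $\mathcal S$.

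**Theorem 4.** *Let $\mathcal S$ be any structure, let $\delta\le1/4$, and suppose*
$$n\le c\big(\delta^{-2}+\Lambda^{-2}\kappa(\mathcal S)/\delta\big).$$
*Under $\beta^0=0$, $\Sigma=I$, $\sigma=1$, every valid interval has length at least $\delta$ with probability at least $1/2$.*

The threshold for the parametric rate is therefore the same in both frameworks, up to logarithms.

**Corollary 3.** *Consider any sequence of structures, in either framework. Valid intervals with length $O_P(n^{-1/2})$ under all Gaussian designs*

- *exist if $\kappa(\mathcal S)=O(\sqrt{n/\Lambda})$;*
- *do not exist if $\kappa(\mathcal S)/(\Lambda^2\sqrt n)\to\infty$.*

## 5 Examples of structures and their sample sizes

An upper bound on $N_\delta$ comes from exhibiting blocks. For lower bounds we use the next lemma.

**Lemma 4.** *Suppose a random $d$-element set $S\in\mathcal S$ satisfies*
$$\mathbb P\big(|S\cap T|>\rho|T|+v\sqrt{|T|h}\big)<e^{-h}$$
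*for all $T$ and all $h\ge1$. Then $N_\delta(\mathcal S)\ge\min\{d/\rho,\ d/(v\delta)\}$.*

| Structure | $F_\delta$ | $F$ |
|---|---|---|
| LASSO | $s/\delta$ | $s$ |
| Wedge | $s$ | $\sqrt s$ |
| Tree | $s/\delta$ | $s$ |
| Sparse group | $\min(sb/\delta,\ sB+s\sqrt B/\delta)$ | $s\min(b,\sqrt B)$ |
| Interactions | $s^2+s^{3/2}/\delta$ | $s^{3/2}$ |
| Small boundary | $s^{D/(D-1)}+s/\delta$ | $s$ |

*Table 1: Covering costs of the structures defined below.*

**Lemma 5.** *Let $\delta\le1$. For the structures in Table 1, up to constants and powers of $\Lambda$,*
$$\delta^{-2}+N_\delta\approx\delta^{-2}+\min(p,F_\delta),\qquad\kappa\approx\min(\sqrt p,F).$$

### 5.1 LASSO

Here $\mathcal S$ consists of all sets of size at most $s$. In this case Theorem 2 also applies directly to deterministic designs. Put
$$\omega_s(X):=\min_z\big\{\|z\|+s\,n^{-1/2}\|X^Tz-e_1\|_\infty\big\}.$$

**Proposition 1.** *Let $s\ge3K$, and let $X$ be any matrix with $\|X_S\|_{\rm op}^2\le Mn$ whenever $|S|\le s$. Then $L^*(X,\mathcal S)\ge c\,\omega_s(X)/K^{5/2}$.*

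The de-sparsified LASSO $\hat\beta_1+z^T(Y-X\hat\beta)$ has error $z^T\epsilon+(e_1-X^Tz)^T(\hat\beta-\beta^0)$. Suppose that $\|\hat\beta-\beta^0\|_1\le Cs\sqrt{\log p/n}$ with probability $1-\alpha/2$, as holds under the usual compatibility condition. Then the minimizing $z$ gives an interval of length $C\sqrt{\log p}\,\omega_s(X)$. By Proposition 1 this is optimal up to logarithms for that particular $X$.

### 5.2 Wedge and tree

For the wedge, $\mathcal S$ consists of the subsets of $\{2,\dots,s+1\}$. For the tree, the coordinates are the nodes of a complete binary tree, and $S$ lies in a rooted subtree with $s$ nodes. The wedge permits the parametric rate with almost $n$ active variables. The tree gains at most logarithmic factors over plain sparsity.

### 5.3 Group and sparse group LASSO

The coordinates form disjoint groups of size $B$. At most $s$ groups are active, each with at most $b\le B$ active coordinates. Ignoring logarithms, Mitra and Zhang [2016] (for $b=B$) and Cai, Zhang and Zhou [2019] require $n\gg(sb)^2$. The actual threshold is $\min\{p,\ s^2\min(b^2,B)\}$.

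### 5.4 Interactions

The coordinates form a $q\times q$ array, and $S$ lies in an $s\times s$ subarray. This models interactions among a few active factors. The threshold is $\min(p,s^3)$, against $\min(p,s^4)$ for an unstructured set of the same size.

### 5.5 Regions with small boundary

The coordinates form the grid $\{1,\dots,2^m\}^D$, and $S$ lies in a region with at most $s$ boundary edges in $\mathbb Z^D$, where $s\ge2D$. Here $D\ge2$ is fixed and constants may depend on it. The threshold is $\min(p,s^2)$. Up to logarithms, an active region may thus contain $n$ pixels in the plane, or $n^{3/4}$ voxels in space.

## 6 Conclusion

A covering cost determines, for every structure and up to logarithms, when inference at the parametric rate is possible. Each block is charged the geometric mean of its size and its code length. A second cost governs all longer intervals given the design.

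Several points remain open. We have not optimized the powers of $\Lambda$, and we do not know whether $\mathcal S^{K^2}$ can always be replaced by $\mathcal S$ in Theorem 3. In the second framework our bounds match only when $N_\delta$ is at most of order $\delta^{-2}+\kappa/\delta$, which by (1) includes all $\delta\le1/\kappa$. Finally, the estimator takes exponential time in general.

## 7 Proofs

We begin with two standard facts.

*Testing.* Suppose that two priors on the model have $\beta_1=0$ and $\beta_1=\theta$, and give laws of the data within total variation $1/4$. Under the first prior, a valid interval contains both values with probability at least $1-2\alpha-1/4\ge1/2$.

*Stability.* Poincaré vectors are preserved by translations, by joining independent vectors, and by linear maps $A$ with $\|A\|_{\rm op}\le1$. The second claim is tensorization. For the third, $A\mu+g$ has the law of $A(\mu+g')+(I-AA^T)^{1/2}g''$, which is a 1-Lipschitz image of $(\mu+g',g'')$.

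**Proof of Lemma 1.** Let $S_0=\operatorname{supp}(\beta^0)\setminus\{1\}$. If $A\supset U(S_0)$, then $z_A^TY=\beta^0_1+z_A^T\epsilon$. Bound $\hat b$ from above by taking $S=S_0$, and from below by taking $S'=S_0$. This gives $|\mathrm{rem}|\le\max_A|(z_A-z_\emptyset)^T\epsilon|$. Coverage follows from Markov's inequality. ∎

**Proof of Theorem 1.** Write $X_1=f+\tau\eta$, where $\tau^2=1/\Theta_{11}$, $f$ is a function of $X_2,\dots,X_p$, and $\eta$ is standard Gaussian and independent of these columns. Condition on these columns. We may assume $\|f\|^2\le2Mn$, which fails with probability at most $2/n$. Take
$$z_A:=(I-P_A)\eta/q_A,\qquad q_A:=\eta^T(I-P_A)X_1.$$
These scores only serve to bound the value of the convex program, so they may depend on $\Sigma$.

*Step 1: chaining.* Put $\ell'(T):=\min\{\ell(T),\Lambda|T|\}$. Then $\ell'\ge1$ and $\sum e^{-\ell'}\le2$, so $\sum e^{-3\ell'}\le1/3$. A *link* is a sequence of blocks $(T_1,\dots,T_j)$ together with an index $0\le i<j$. Associate with it
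$$r:=\sum_{l>i}|T_l|,\qquad H:=\sum_{l\le j}\ell'(T_l),\qquad\Pi:=P_{T_1\cup\dots\cup T_j}-P_{T_1\cup\dots\cup T_i}.$$
Here $\Pi$ is a projection of rank at most $r$, and $\sum_{\rm links}e^{-3H}\le\sum_jj3^{-j}<1$. We have $\mathbb P(\chi^2_r>2r+3x)\le e^{-x}$. Hence, with probability at least $1-1/n$, all links satisfy
$$\|\Pi\eta\|^2\le2r+9H+3\log n\le5\Lambda r+9H.$$
Fix such an $\eta$, and let $\xi$ be the supremum of $|g^T\Pi\eta|/(\|\Pi\eta\|\sqrt H)$ over links with $\Pi\eta\neq0$. For $y^2\ge6$ a union bound gives $\mathbb P(\xi>y)\le2e^{3-y^2/2}$. Thus $\mathbb E\xi\le C$.

Each $A\in\mathcal A$ is a union of blocks whose total cost under $\ell'$ is at most $2k$. Put a block in class $a\in\mathbb Z$ if $4^{a-1}<\ell'(T)/|T|\le4^a$, and let $k_a$ be the cost of class $a$. Nonempty classes have $2^a\le2\sqrt\Lambda$. Adding the nonempty classes in increasing order writes $P_A$ as a sum of link projections, with
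$$r_a\le2^{1-a}k_a,\qquad H_a\le\sum_{b\le a}2^bk_b.$$
Hence $\sum2^ar_a\le4k$ and $\sum2^{-a}H_a\le4k$. It follows that $\sum H_a\le8\sqrt\Lambda\,k$ and, by Cauchy–Schwarz, $\sum\sqrt{r_aH_a}\le4k$. Therefore
$$|g^TP_A\eta|\le\xi\sum_a\big(\sqrt{5\Lambda r_aH_a}+3H_a\big)\le C\xi\sqrt\Lambda\,k\qquad\text{for all }A\in\mathcal A.\tag{2}$$

*Step 2: denominators.* The blocks of any $A$ have total length $\sum\ell'(T)\le2\sqrt\Lambda\,k$. So $|\mathcal A|\le1+e^{6\sqrt\Lambda k}$, and also $|A|\le2N$. We have
$$q_A=\tau\|\eta\|^2-\tau\|P_A\eta\|^2+\eta^T(I-P_A)f.$$
By Gaussian and $\chi^2$ tail bounds and a union bound, with probability at least $1-C/n$,
$$\big|\|\eta\|^2-n\big|+\max_A|q_A-\tau n|\le Cn\Delta.$$
For small $c$ and large $n$ this implies $q_A\ge\tau n/2$ and the bound on $\|z_\emptyset\|$. The bound on $W$ follows from (2) and
$$(z_A-z_\emptyset)^Tg=(q_A^{-1}-q_\emptyset^{-1})\,\eta^Tg-q_A^{-1}g^TP_A\eta.$$
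For the last claim, use covers attaining $N_\delta$, take $N=N_\delta$ and $k=\delta N_\delta$, and apply Lemma 1. ∎

**Proof of Corollary 1.** Take an optimal code for $\mathcal S$ with blocks in $J^c$. Add one to every length, and give $J\setminus\{j\}$, if nonempty, length one. This shows $k:=\kappa(\mathcal S_j)\le\sqrt2\,\kappa(\mathcal S)+\sqrt{|J|}$.

Theorem 1 applies with $N=k^2$, and $\Delta+k\sqrt{\Lambda/n}\to0$. If $w_n$ times this quantity tends to zero, the minimal value of the program is at most $(1+o_P(1))\sqrt{\Theta_{jj}/n}$. This gives the variance bound and $W=o_P(n^{-1/2})$. By Lemma 1,
$$\hat b_J-\beta^0_J=Z^T\epsilon+o_P(\sigma n^{-1/2}).$$
Since $\|z_A-z_\emptyset\|\le CW$ and some $A$ contains $J\setminus\{j\}$, we have $Z^TX_J=I+o_P(1)$. As $\|X_J\|_{\rm op}=O_P(\sqrt n)$, it follows that $\|(Z^TZ)^{-1}\|_{\rm op}=O_P(n)$.

Next, $n\hat\sigma^2$ lies between $\|\epsilon\|^2-\max_{A\in\mathcal A}\|P_{A\cup\{1\}}\epsilon\|^2$ and $\|\epsilon\|^2$. The maximum is $O_P(\sigma^2(1+N+\log|\mathcal A|))=o_P(n\sigma^2)$, so $\hat\sigma/\sigma\to1$. Given $X$, the vector $Z^T\epsilon$ is $\mathcal N(0,\sigma^2Z^TZ)$, and the claim follows. ∎

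**Proof of Theorem 2.** Take the weights $t_i(u)$, $0\le u\le1/(4K)$, from Lemma 6 in the Appendix. Put $\lambda:=(2e^2\sqrt{K+1})^{-1}$. With independent copies $\beta^{(i)}$ of $\beta$, consider the prior $\lambda\sum_it_i(u)\beta^{(i)}$. It is supported on $\mathcal B(\mathcal S^K)$ and has first coordinate $\lambda u\theta$. Let $\sigma=1$.

Let $V_1,\dots,V_K$ be independent copies of $V:=X\beta-\mathbb EX\beta+g$, and put $R_u:=\lambda\sum_it_i(u)V_i$. Under the prior, $Y$ has the law of
$$R_u+\tau g+\lambda u\,\mathbb EX\beta,\qquad\tau^2:=1-\lambda^2\sum_it_i(u)^2\ge\tfrac12,$$
and $\tau$ does not depend on $u$. Dropping the last summand changes the law by at most $\lambda u\le1/100$ in total variation.

Let $\phi$ be measurable with values in $[0,1]$, and put $f(x):=\mathbb E\phi(x+\tau g)$. The Hermite expansion of $\phi(x+\tau\,\cdot)$ gives $\sum_r\tau^{2r}\|\nabla^rf(x)\|^2/r!\le1$. Hence $\|\nabla^rf(x)\|\le2^{r/2}\sqrt{r!}$ for all $x$ and $r$. We have
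$$\frac d{du}\mathbb Ef(R_u)=\lambda\sum_it_i'\ \mathbb E\langle V,F_i(V)\rangle,\qquad F_i(v):=\mathbb E[\nabla f(R_u)\mid V_i=v].\tag{3}$$

There is a unique polynomial map $Q_i$ of degree less than $K$ with
$$\mathbb E\nabla^rQ_i(V)=\mathbb E\nabla^rF_i(V)=(\lambda t_i)^r\,\mathbb E\nabla^{r+1}f(R_u),\qquad0\le r<K,$$
because these equations are triangular in its coefficients. By linearity,
$$\mathbb E\langle V,Q_i(V)\rangle=\sum_{r=0}^{K-1}a_r(u)\,t_i^r,$$
where the $a_r(u)$ do not depend on $i$. The term $r=0$ comes from a constant polynomial, so $a_0=0$ because $\mathbb EV=0$. For $1\le r<K$ we have $\sum_it_i't_i^r=0$, because $\sum_it_i^{r+1}$ is constant. We may therefore replace $F_i$ by $F_i-Q_i$ in (3).

All derivatives of $F_i-Q_i$ of order less than $K$ have mean zero. Applying the Poincaré inequality $K$ times, entry by entry, gives
$$\mathbb E\|(F_i-Q_i)(V)\|^2\le2^K\,\mathbb E\|\nabla^KF_i(V)\|^2\le2^{2K+1}\lambda^{2K}(K+1)!.$$
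Applied to the coordinate functions, it gives $\mathbb E\|V\|^2\le2n$. By Cauchy–Schwarz, (3) is at most
$$\sqrt n\,(2\lambda)^{K+1}\sqrt{(K+1)!}\ \sum_i|t_i'|\le\sqrt n\,e^{-2K-2}\sum_i|t_i'|$$
in absolute value. Its integral over $u$ is at most $2K\sqrt n\,e^{-2K-2}\le e^{-2}$. So the laws of $Y$ at $u=0$ and $u=1/(4K)$ are within total variation $1/4$. The testing bound gives $L^*(X,\mathcal S^K)\ge\lambda\theta/(8K)$. ∎

**Proof of Lemma 2.** For $\nu\ll\pi$, let $D(\nu)$ be the relative entropy of the law of $\mu+g$ under $\nu$ with respect to the law of $g$. We first show
$$D(\nu)\le\tfrac h{16}+\tfrac14\mathrm{KL}(\nu\|\pi)+\tfrac14.\tag{4}$$
For an event $E$, the bound $\mathrm{KL}\le\log(1+\chi^2)$ and Jensen's inequality give
$$D(\pi(\cdot\mid E))\le\log\mathbb E\big[e^{\langle\mu,\mu'\rangle}\mid E\times E\big]\le\tfrac h{16}+\tfrac18\log\tfrac1{\pi(E)}.$$
Let $\rho:=d\nu/d\pi$ and $a_t:=\pi(\rho>t)$. Then $\nu=\int_0^\infty a_t\,\pi(\cdot\mid\rho>t)\,dt$ and $\int_0^\infty a_t\,dt=1$. Gibbs' inequality against the density $(1+t)^{-2}$ yields
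$$\int a_t\log\tfrac1{a_t}\,dt\le2\int a_t\log(1+t)\,dt\le2\,\mathbb E_\pi[\rho\log(1+\rho)]\le2\,\mathrm{KL}(\nu\|\pi)+2.$$
Since $D$ is convex, (4) follows.

Now let $\nu$ maximize the continuous function $D(\nu)-\frac12\mathrm{KL}(\nu\|\pi)$ over the simplex $\{\nu\ll\pi\}$. Comparison with $\pi$ gives $\mathrm{KL}(\nu\|\pi)\le2D(\nu)$, and then (4) gives $D(\nu)\le h/8+1/2$. The variational formula for entropy, applied to linear functions, gives $\|\mathbb E_\nu\mu\|^2\le2D(\nu)\le h/4+1$.

Let $\omega\sim\nu$ and $V:=\mu(\omega)+g$. For $F$ with $\mathbb EF(\omega)=0$, the second derivative of the objective along $(1+sF)\nu$ is nonpositive at $s=0$. This reads
$$\mathbb E\big(\mathbb E[F(\omega)\mid V]\big)^2\le\tfrac12\,\mathbb EF(\omega)^2.$$
On centered functions, conditional expectation given $\omega$ is the adjoint of conditional expectation given $V$, so the two have the same norm. Thus $\operatorname{Var}\mathbb E[f(V)\mid\omega]\le\frac12\operatorname{Var}f(V)$. By the variance decomposition and the Gaussian Poincaré inequality,
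$$\operatorname{Var}f(V)\le2\,\mathbb E\operatorname{Var}(f(V)\mid\omega)\le2\,\mathbb E\|\nabla f(V)\|^2.\qquad∎$$

**Proof of Lemma 3.** Put $\psi(T,h):=|T|/N+\sqrt{|T|h}/k$. Call a nonempty family of $d$-element sets, $d\ge1$, *spread* if for all $T\ne\emptyset$ and $h\ge4\Lambda$, at most a fraction $e^{-h/2}$ of its members satisfy
$$|S\cap T|\ge d\,\psi(T,h).\tag{5}$$

*Step 1: $\mathcal S$ has a spread subfamily.* Suppose not. For each $d$, start with all $d$-element members of $\mathcal S$. Choose a pair $(T,h)$ violating spreadness, delete the sets satisfying (5), and repeat until none remain. Each step deletes more than a fraction $e^{-h/2}$ of the remaining sets. Hence $\sum e^{-h/2}\le1+\log2^{p-1}\le p$. Summing over $d$ as well gives $\sum e^{-h}\le p^2e^{-2\Lambda}\le1$. So we obtain a code by letting $\ell(T)$ be the least $h$ chosen together with $T$, or $\infty$ if there is none.

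Given $S\in\mathcal S$, take the block $T$ that deleted it. It satisfies $\psi(T,\ell(T))\le|S\cap T|/|S|$. Continue with $S\setminus T\in\mathcal S$. The resulting cover has
$$\sum_i\psi(T_i,\ell(T_i))\le1+\tfrac12+\dots+\tfrac1{|S|}\le\Lambda.$$
Thus $N_\delta\le\Lambda N$, a contradiction.

Let $\pi$ be uniform on a spread subfamily. Some $j$ lies in $S$ with probability at least $1/p>e^{-2\Lambda}$. This forces $d\,\psi(\{j\},4\Lambda)>1$, which is the stated bound on $d$.

*Step 2: moments of the overlap.* Let $m_r:=\mathbb E|S\cap S'|^r$. For an $r$-tuple $\mathbf j$ of coordinates, let $\pi(\mathbf j)$ be the probability that $S$ contains all its entries. Let $q^{\mathbf j}_l$ be the conditional probability that $l\in S$, given this event. Then
$$m_r=\sum_{\mathbf j}\pi(\mathbf j)^2,\qquad m_{r+1}=\sum_{\mathbf j}\pi(\mathbf j)^2\|q^{\mathbf j}\|^2,\qquad\sum_{\mathbf j}\pi(\mathbf j)=d^r,\qquad\frac{d^2}p\le\|q^{\mathbf j}\|^2\le d.$$
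Tuples with $\pi(\mathbf j)<e^{-(r+1)\Lambda}$ contribute at most $(d/(np))^{r+1}$ to $m_{r+1}$. This is at most $m_{r+1}/4$, because $m_{r+1}\ge m_1^{r+1}\ge(d^2/p)^{r+1}$.

For any other tuple, write $q=q^{\mathbf j}$ and take $h:=2(r+2)\Lambda$. The conditional probability of (5) is at most $e^{-\Lambda}\le1/(4p)$. Hence $\sum_{l\in T}q_l\le d\,\psi(T,h)+|T|/(4p)$ for every $T$. The $i$-th largest entry of $q$ therefore satisfies
$$q_{(i)}\le\frac dN+\frac1{4p}+\frac dk\sqrt{\frac hi}.$$
Multiply by $q_{(i)}$, sum over $i$, and use Cauchy–Schwarz:
$$\|q\|^2\le\frac{d^2}N+\frac d{4p}+\|q\|\,\frac{d\sqrt{h\Lambda}}k\le\frac{d^2}N+\frac{\|q\|^2}2+\frac{d^2h\Lambda}{k^2}.$$
Since $h\le4(r+1)\Lambda$, we obtain $m_{r+1}\le d^2(A+B(r+1))\,m_r$ with $A:=3/N$ and $B:=11\Lambda^2/k^2$. For $Bx\le1/2$ it follows that
$$\mathbb Ee^{x|S\cap S'|/d^2}\le\sum_r\frac{x^r}{r!}\prod_{i=1}^r(A+Bi)=(1-Bx)^{-1-A/B}\le e^{2x(A+B)}.\qquad∎$$

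**Proof of Theorem 3.** We construct a prior for Theorem 2 in $K$ rounds. Each round uses new columns and halves the norm of $\mathbb EX\beta$.

*Step 1: parameters.* Except with probability $2/n$ we have $\|X_1\|^2\le2Mn$. Testing $0$ against $e_1/(2\|X_1\|)$ then gives $L^*\ge c_0/\sqrt n$. So we may assume $\delta>c_0/\sqrt n$. We may also assume that all members of $\mathcal S$ have fewer than $n$ elements. Otherwise $\beta_1$ is almost surely not identified and $L^*=\infty$.

Let $b$ be a large constant. In this proof $C$ does not depend on $b$. Put
$$N:=b^3n\Lambda^4,\qquad k:=\delta N,\qquad t:=b\,\delta nK^{5/2},\qquad a:=\frac{t\,\mathbb E|g_1|}{K\sqrt{Mn}}.$$
If the constant $c$ in the theorem is small in terms of $b$, then $N_\delta>\Lambda N$. Take $d$ and $\pi$ from Lemma 3. Since $d<n\le N/2$, we have $d>k/(4\sqrt\Lambda)$. Also $t/k\le C/(b^2\Lambda^{3/2})$. For large $b$ it follows that
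$$\frac td\le\frac1{bK},\qquad d\ge K^2\sqrt n,\qquad\frac{b^2K}C\le a^2\le n,\tag{6}$$
and, by Lemma 3,
$$\log\mathbb E\exp\Big(\frac{16Mt^2|S\cap S'|}{d^2}\Big)\le\frac{96Mt^2}N+1\le\frac{Ca^2}{b^2}.\tag{7}$$

Write $X=\bar X+G/\sqrt M$, where $\bar X$ has independent $\mathcal N(0,\Sigma-I/M)$ rows and $G$ is an independent standard Gaussian matrix. Assign the coordinates $2,\dots,p$ independently and uniformly to classes $I_1,\dots,I_K$. The *past* of round $i$ consists of the classes, $\bar X$, the columns of $G$ in $\{1\}\cup I_1\cup\dots\cup I_{i-1}$, and the auxiliary variables of earlier rounds.

*Step 2: one round.* Let $u$ be a unit vector determined by the past of round $i$. Put $w:=G_{I_i}^Tu$, let $w'$ be a new standard Gaussian vector, and set
$$X':=X_{I_i}-u(w-w')^T/\sqrt M.$$
Given the past, $w$ and $(I-uu^T)G_{I_i}+uw'^T$ are independent and standard Gaussian. Hence, given the classes and $w$, the rows of $X'$ are independent $\mathcal N(0,\Sigma_{I_iI_i})$. Define
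$$\beta(S)_j:=\frac t{d\sqrt n}\operatorname{sign}(w_j)\,1\{j\in S\cap I_i\},\qquad e(S):=\frac{(w-w')^T\beta(S)}{\sqrt M}-a,$$
identifying $\beta(S)$ with its restriction to $I_i$ where needed. Then
$$X\beta(S)=au+X'\beta(S)+e(S)\,u.\tag{8}$$

For fixed $S$, average over the classes, $w$ and $w'$. Then $e(S)$ is a sum of $d$ independent centered terms, with variance at most $4Ka^2/d$. By the inequalities of Chebyshev and Markov, the set $E:=\{S:|e(S)|\le a/16\}$ has $\pi(E)\ge1/2$, except with probability $CK/d$.

Next let $\beta=\beta(S)$ and $\beta'=\beta(S')$. Given the classes and $w$, corresponding entries of $X'\beta$ and $X'\beta'$ are centered Gaussian with covariance $\rho=\beta^T\Sigma\beta'$. Their variances satisfy $v_1,v_2\le v:=Mt^2/(dn)\le M/b^2$. Thus
$$\mathbb E_{X'}e^{16\langle X'\beta,X'\beta'\rangle}=\big((1-16\rho)^2-256v_1v_2\big)^{-n/2}\le e^{16n\rho+Cnv^2},$$
and $nv^2\le Ca^2/b^2$ by (6). Now let $S,S'\sim\pi$ be independent, and put $B_r:=\mathbb E_\pi\beta^{\otimes r}$. Then
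$$\mathbb E_\pi\rho^r=\langle B_r,\Sigma^{\otimes r}B_r\rangle\le M^r\|B_r\|^2=M^r\,\mathbb E_\pi(\beta^T\beta')^r.$$
Moreover $0\le n\beta^T\beta'\le t^2|S\cap S'|/d^2$. Expanding the exponential shows that (7) bounds $\log\mathbb E_\pi e^{16n\rho}$. By Markov's inequality, except with probability $1/n$,
$$\log\mathbb E_\pi e^{16\langle X'\beta,X'\beta'\rangle}\le\log n+Ca^2/b^2.$$

Apply Lemma 2 to the distribution $\pi(\cdot\mid E)$ and the map $S\mapsto(X'\beta(S),e(S))\in\mathbb R^{n+1}$. We may take
$$h=\log(4n)+a^2/16+Ca^2/b^2.$$
For large $b$, (6) gives $2(h/4+1)\le a^2/4$. By (8), we obtain a distribution $\nu_i$ under which $(X'\beta(S),e(S))$ is a Poincaré vector and
$$\|\mathbb E_{\nu_i}X\beta(S)-au\|\le a/2.\tag{9}$$
As a maximizer of a continuous function on a simplex, $\nu_i$ can be chosen measurably.

*Step 3: iteration.* Put $\theta:=a/(2\|X_1\|)$ and $r_0:=\theta X_1$. In round $i$ use $u=-r_{i-1}/\|r_{i-1}\|$, or a fixed unit vector if $r_{i-1}=0$. Write $\beta^{(i)}$ for $\beta(S)$ with $S\sim\nu_i$, and set
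$$\lambda_i:=\|r_{i-1}\|/a,\qquad r_i:=r_{i-1}+\lambda_i\,\mathbb E_{\nu_i}X\beta^{(i)}.$$
All rounds succeed except with probability $K(CK/d+1/n)\le C/\sqrt n$. By (9), $\|r_i\|\le\|r_{i-1}\|/2$. Hence $\lambda_i\le2^{-i}$ and $\|r_K\|\le a2^{-K}\le1$.

Fix a successful outcome and draw the $\beta^{(i)}$ independently. Then $\beta:=\theta e_1+\sum_i\lambda_i\beta^{(i)}$ lies in $\mathcal B(\mathcal S^K)$, and $\mathbb EX\beta=r_K$. By (8), $X\beta$ is a constant plus a linear image of $K$ independent Poincaré vectors. The linear map has squared norm at most $2\sum\lambda_i^2\le1$, so $X\beta$ is a Poincaré vector. Theorem 2 gives
$$L^*(X,\mathcal S^{K^2})\ge\frac{\theta}{CK^{3/2}}\ge\frac{t}{CnK^{5/2}}=\frac{b\,\delta}C\ge\delta.\qquad∎$$

**Proof of Corollary 2.** The upper bound is Theorem 1. For the lower bound put $r:=\lfloor s/K^2\rfloor$. Then $(\mathcal G^r)^{K^2}\subset\mathcal S$, and $N_\delta(\mathcal S)\le2K^2N_\delta(\mathcal G^r)$ by (1). Apply Theorem 3 to $\mathcal G^r$. ∎

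**Proof of Theorem 4.** If $n\le2c\delta^{-2}$, test $0$ against $\delta e_1$; the relative entropy is $n\delta^2/2\le c$. Otherwise $n\delta\le2c\kappa/\Lambda^2$. Put $k:=\kappa/(2\Lambda)$ and $N:=k^2$. By (1), $N_{1/k}\ge\kappa k=2\Lambda N$, so Lemma 3 provides $d$ and $\pi$.

Draw $S\sim\pi$. Let $\gamma$ have independent symmetric entries $\pm\sqrt{\delta/d}$ on $S$ and zeros elsewhere. Let one observation $(y,x_1,x_{-1})$ be centered Gaussian with identity covariance, except that
$$\operatorname{Cov}(x_{-1},x_1)=\gamma,\qquad\operatorname{Cov}(x_{-1},y)=-\gamma.$$
The normal equations give $\beta_1=\delta/(1-\delta)$, $\beta_{-1}=-\gamma/(1-\delta)$ and $\sigma^2=1-\beta_1$. The eigenvalues of $\Sigma$ lie in $[1/2,3/2]$. So this law belongs to the model.

Consider two such laws, with covariances $I+D$ and $I+D'$. Under $\mathcal N(0,I)$, their likelihood ratios have inner product $\det(I-DD')^{-1/2}=(1-2\gamma^T\gamma')^{-1}$. Put $\zeta:=4n|\gamma^T\gamma'|$. The $\chi^2$ divergence of the mixture from the null is
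$$\mathbb E(1-2\gamma^T\gamma')^{-n}-1\le\mathbb E(e^\zeta-1)\le\sqrt{2\,\mathbb E(\cosh2\zeta-1)}.$$
Averaging over the signs and applying Lemma 3 gives
$$\mathbb E\cosh2\zeta\le\mathbb E\exp\big(32n^2\delta^2|S\cap S'|/d^2\big)\le e^{Cc^2}.$$
For small $c$ the total variation is at most $1/4$, and the testing bound applies. ∎

**Proof of Corollary 3.** For existence use Lemma 1 and Theorem 1 with $k=\kappa$ and $N=\kappa^2$. For nonexistence use Theorem 4 with $\delta=\min\{1/4,\ c\kappa/(\Lambda^2n)\}$. Coverage given the design implies coverage on average, so both statements hold in both frameworks. ∎

**Proof of Lemma 4.** Fix a code. By a union bound, some $S$ satisfies $|S\cap T|\le\rho|T|+v\sqrt{|T|\ell(T)}$ for all $T$. Every cover of this $S$ has $d\le\rho\cdot\text{size}+v\cdot\text{cost}$, which gives the claim. ∎

**Proof of Lemma 5.** *Upper bounds.* Given $m$ blocks, assign each the length $1+\log m$. The single block $\{2,\dots,p\}$ gives $\kappa\le\sqrt p$ and $N_\delta\le2(p+\delta^{-2})$. The wedge is handled in the same way. Singletons give the bounds for the LASSO and the tree, and the terms $sb/\delta$ and $sb$. Whole groups give the other sparse group terms. Subarrays of size $s\times s$ have length at most $Cs\Lambda$ and give the bounds for interactions.

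Cover a region of the grid by the maximal dyadic cubes in which it has density at least $2^{-D-1}$. These cubes are disjoint. By maximality the density in each is below $1/2$, unless the cube is the whole grid. A subset of a cube of side $r$ with density in $[2^{-D-1},1/2]$ has at least $cr^{D-1}$ boundary edges inside the cube (Bollobás and Leader [1991]). For the whole grid use the isoperimetric inequality in $\mathbb Z^D$. So the sides satisfy $\sum r^{D-1}\le Cs$. The cover therefore has size at most $Cs^{D/(D-1)}$ and cost at most $Cs\sqrt\Lambda$.

*Lower bounds.* We use Lemma 4 and Hoeffding's inequality: a sum of independent terms in $[0,a_i]$ exceeds its mean by more than $\sqrt{h\sum a_i^2}$ with probability at most $e^{-2h}$. Note that $2e^{-2h}<e^{-h}$ for $h\ge1$.

For sparse groups, split the groups into $s$ equal bins, and each group into $b$ bins of size $m=\lfloor B/b\rfloor$, discarding leftovers. Choose one group uniformly from each bin, and then one coordinate from each bin of the chosen groups. Given the groups, $|S\cap T|$ has $\sum a_i^2\le|T|$. Its conditional mean has $\sum a_i^2\le B|T|/m^2$. So Lemma 4 applies with $d=sb$, $\rho\le Cd/p$ and $v=1+2b/\sqrt B$. If the $s$ groups are fixed instead, it applies with $\rho\le2b/B$ and $v=1$. The larger of the two bounds is at least $c\min(p,F_\delta)$. The LASSO is the case $B=1$.

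For interactions, split the rows and the columns into $s$ bins of size $m=\lfloor q/s\rfloor$, and choose one from each bin. Given the columns, $\sum a_i^2\le s|T|$. The conditional mean has $\sum a_i^2\le q|T|/m^2\le4s|T|$. So Lemma 4 applies with $d=s^2$, $\rho\le Cd/p$ and $v=3\sqrt s$.

The tree contains all sets of size $\lfloor s/\log_2p\rfloor$, and the boundary structure contains all sets of size $\lfloor s/(2D)\rfloor$. Both inherit the LASSO bound. The remaining terms follow from $N_\delta\ge|S|+\sqrt{|S|}/\delta$ for $S\in\mathcal S$, taking a cube in the last example. Finally, the lower bounds on $\kappa$ follow from $N_{1/\kappa}\le2\kappa^2$. ∎

**Proof of Proposition 1.** Let $r:=\lfloor s/(3K)\rfloor$. By convex duality there is $b\in\mathbb R^p$ with
$$\|Xb\|\le1,\qquad\|b\|_1\le r/\sqrt n,\qquad b_1=\omega_r(X)\ge\omega_s(X)/(6K).$$
We sparsify $b$ by a version of Maurey's sampling argument. Give coordinate $j$ the weight $\sqrt n|b_j|$. Keep coordinate $1$ and the at most $r$ coordinates of weight above one. Merge the others into bins of weight at most one until no two bins can be merged. There are then at most $2r$ bins.

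Independently in each bin select at most one coordinate, choosing $j$ with probability $\sqrt n|b_j|$. Give it the value $\operatorname{sign}(b_j)/\sqrt n$, and set the rest of the bin to zero. Let $\beta$ be the resulting vector divided by $\sqrt{2M}$. It has at most $3r$ nonzero coordinates besides the first, and $\mathbb E\beta=b/\sqrt{2M}$.

The random part of $X\beta$ is a sum $\mu=\sum_i\zeta_i$ of independent vectors whose Gram matrix $\Gamma$ always has $\|\Gamma\|_{\rm op}\le1/2$. Put $\bar f(x):=\mathbb Ef(x+g)$. Then
$$\bar f(\mu-\zeta_i)-\bar f(\mu)=\mathbb E_g[f(\mu+g)\varphi_i],\qquad\varphi_i:=e^{-\zeta_i^Tg-\|\zeta_i\|^2/2}-1.$$
Given the $\zeta_i$, the $\varphi_i$ are centered with covariance matrix $(e^{\Gamma_{ij}}-1)$. Expanding in Hadamard powers bounds its norm by $e^{1/2}-1<1$. The Efron–Stein inequality now gives
$$\operatorname{Var}\bar f(\mu)\le\sum_i\mathbb E\big(\bar f(\mu-\zeta_i)-\bar f(\mu)\big)^2\le\mathbb E\operatorname{Var}_gf(\mu+g).$$
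By the variance decomposition and the Gaussian Poincaré inequality, $X\beta$ is a Poincaré vector. Since $3rK\le s$, Theorem 2 proves the claim. ∎

## Appendix: Weights with prescribed power sums

**Lemma 6.** *For $K\ge2$ there are smooth functions $t_1,\dots,t_K:[0,1/(4K)]\to(-1,1)$ such that $\sum_it_i(u)=u$, the sums $\sum_it_i(u)^r$ are constant for $2\le r\le K$, and $\sum_i\int|t_i'(u)|\,du\le2K$.*

**Proof.** Let $T_K$ be the Chebyshev polynomial, and let $BP(x):=(P(x)-P(0))/x$. On polynomials of degree at most $K$ with the supremum norm of $[-1,1]$, we have $\|BP\|_\infty\le2K\|P\|_\infty$. This is immediate for $|x|\ge1/2$, and follows from Bernstein's inequality for $|x|\le1/2$. Put
$$P_u:=\sum_{j=0}^K\frac{(-u)^j}{j!}B^jT_K.$$
Then $\|P_u-T_K\|_\infty\le e^{1/2}-1<1$, so $P_u$ alternates in sign at the $K+1$ extremal points of $T_K$. It therefore has $K$ simple roots $t_i(u)\in(-1,1)$, which depend smoothly on $u$.

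The polynomial $P_u$ is the polynomial part of $T_K(x)e^{-u/x}$ at infinity. Hence
$$\log\frac{P_u(x)}{T_K(x)}=-\frac ux+O(x^{-K-1}).$$
The left side equals $-\sum_{r\ge1}\sum_i(t_i(u)^r-t_i(0)^r)/(rx^r)$. Since $\sum_it_i(0)=0$, comparing coefficients gives the power sums.

For fixed $x$, $P_u(x)$ is a polynomial of exact degree $K$ in $u$. So each $x\in(-1,1)$ equals $t_i(u)$ for at most $K$ pairs $(i,u)$. By the area formula, the total variation of the roots is at most $2K$. ∎

## References

- P. Abdalla, G. Paouris, R. Vershynin (2026). On the geometry of Gaussian mean shift detection. arXiv:2611.14264.
- L. Addario-Berry, N. Broutin, L. Devroye, G. Lugosi (2010). On combinatorial testing problems. *Ann. Statist.* 38.
- R. Ahlswede, P. Gács (1976). Spreading of sets in product spaces and hypercontraction of the Markov operator. *Ann. Probab.* 4.
- V. Anantharam, A. Gohari, S. Kamath, C. Nair (2013). On maximal correlation, hypercontractivity, and the data processing inequality studied by Erkip and Cover. arXiv:1304.6133.
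- B. Bollobás, I. Leader (1991). Edge-isoperimetric inequalities in the grid. *Combinatorica* 11.
- T. T. Cai, Z. Guo (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Ann. Statist.* 45.
- T. T. Cai, M. G. Low (2004). Minimax estimation of linear functionals over nonconvex parameter spaces. *Ann. Statist.* 32.
- T. T. Cai, A. R. Zhang, Y. Zhou (2019). Sparse group Lasso: optimal sample complexity, convergence rate, and statistical inference. arXiv:1909.09851.
- D. L. Donoho (1994). Statistical estimation and optimal recovery. *Ann. Statist.* 22.
- M. Fathi (2018). Higher-order Stein kernels for Gaussian approximation. arXiv:1812.02703.
- K. Frankston, J. Kahn, B. Narayanan, J. Park (2021). Thresholds versus fractional expectation-thresholds. *Ann. of Math.* 194.
- J. Huang, T. Zhang, D. Metaxas (2011). Learning with structured sparsity. *J. Mach. Learn. Res.* 12.
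- A. Javanmard, A. Montanari (2014). Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* 15.
- A. Juditsky, A. Nemirovski (2018). Near-optimal recovery of linear and $N$-convex functions on unions of convex sets. arXiv:1804.00355.
- O. Lepski, A. Nemirovski, V. Spokoiny (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113.
- R. Mitra, C.-H. Zhang (2016). The benefit of group sparsity in group inference with de-biased scaled group Lasso. *Electron. J. Stat.* 10.
- B. Stucky, S. van de Geer (2017). Asymptotic confidence regions for high-dimensional structured sparsity. arXiv:1706.09231.
- M. Talagrand (2010). Are many small sets explicitly small? *Proc. STOC*.
- S. van de Geer, P. Bühlmann, Y. Ritov, R. Dezeure (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. *Ann. Statist.* 42.
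- J. Xie, D. Huang (2026). Linear functional testing with general loadings in sparse regression: separation rates and computational barriers. arXiv:2605.21360.
- Y. Yi, M. Neykov (2021). A new perspective on debiasing linear regressions. arXiv:2104.03464.
- C.-H. Zhang, S. S. Zhang (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. *J. R. Stat. Soc. B* 76.
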